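\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Gnp}{\mathcal G(n,p)}
\newcommand{\Grnp}{\mathcal G^{(r)}(n,p)}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\rev}[1]{\overline{#1}}

\title{Finding powers of Hamilton cycles and tight Hamilton cycles\\ at the freezing threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

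\begin{document}
\maketitle

\begin{abstract}
Let $L=\log n/\log\log n$. We give a deterministic polynomial-time algorithm which asymptotically almost surely finds the $k$th power of a Hamilton cycle in $\Gnp$, provided that $p^k\ge CL/n$ if $k\ge3$ and $p^2\ge CL^2/n$ if $k=2$. It also finds a tight Hamilton cycle in the random $r$-uniform hypergraph for $p\ge CL^2/n$. This improves results of Nenadov and \v Skori\'c and of Allen, Koch, Parczyk and Person.

We show that each of these bounds is, up to a constant factor, the location of a phase transition. Below it, every cluster of solutions is almost entirely frozen, and noise-stable and low-degree algorithms fail. Above it, the solution we find lies in a cluster which is not frozen. The main new ingredient of the algorithm is a Covering Lemma which works with a reservoir in which a path has only constantly many extensions on average.
\end{abstract}

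\section{Introduction}

Let $\Grnp$ be the random $r$-uniform hypergraph (\emph{$r$-graph}) on $n$ vertices whose edges appear independently with probability $p$, and write $\Gnp$ when $r=2$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ with $n$. For many spanning structures we know precisely when they appear in these models, but the proofs do not tell us how to find them. We study the search problem for two such structures.

The $k$th power of a cycle joins any two vertices whose distance on the cycle is at most $k$. The threshold for the $k$th power of a Hamilton cycle in $\Gnp$ has order $n^{-1/k}$, by results of Riordan \cite{Rio} for $k\ge3$ and of Kahn, Narayanan and Park \cite{KNP} for $k=2$. Zhukovskii \cite{Zhu} showed that it is $(1+o(1))(e/n)^{1/k}$; for $k\ge4$ see also Makai, Pasch, Petrova and Schiller \cite{MPPS}. Constructive proofs have needed more edges. The argument of K\"uhn and Osthus \cite{KO} gives a randomized polynomial-time algorithm for $p\ge n^{-1/k+\eps}$. Nenadov and \v Skori\'c \cite{NS} obtained a randomized quasi-polynomial algorithm for $p^k\ge C\log^8n/n$, and asked for a polynomial one and for a deterministic one. For $k=2$, Fischer, \v Skori\'c, Steger and Truji\'c \cite{FSST} took the absorbing method to $p^2\ge C\log^6n/n$, and an unpublished bound of Montgomery has $\log^4n$ in place of $\log^6n$ (see \cite{Zhu}).

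Our first result answers both questions of \cite{NS}, at a lower density than any of these. Throughout the paper
\[
L=\frac{\log n}{\log\log n}.
\]

\begin{theorem}\label{thm:graph}
Let $k\ge2$, and put $p^*=(L/n)^{1/k}$ if $k\ge3$ and $p^*=L/\sqrt n$ if $k=2$. There are $C>0$ and a deterministic polynomial-time algorithm which, for every $p\ge Cp^*$, a.a.s.\ finds the $k$th power of a Hamilton cycle in $\Gnp$.
\end{theorem}

A \emph{tight Hamilton cycle} in an $r$-graph is a cyclic ordering of the vertices in which any $r$ consecutive vertices form an edge. For $r\ge3$ its threshold is $(1+o(1))e/n$, by Dudek and Frieze \cite{DF} and Narayanan and Schacht \cite{NaS}. After the algorithms of \cite{ABKP} and \cite{NS}, Allen, Koch, Parczyk and Person \cite{AKPP} gave a deterministic $O(n^r)$-time algorithm for $p\ge C\log^3n/n$. To our knowledge this is the best previous bound. We improve it at the price of a larger polynomial running time.

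\begin{theorem}\label{thm:hyper}
Let $r\ge3$ and put $p^*=L^2/n$. There are $C>0$ and a deterministic polynomial-time algorithm which, for every $p\ge Cp^*$, a.a.s.\ finds a tight Hamilton cycle in $\Grnp$.
\end{theorem}

One would like to replace $p^*$ by the existence threshold. We do not achieve this. We prove instead that the set of solutions changes its shape at $p=\Theta(p^*)$, in all three cases.

Fix the setting of one of the two theorems, with $r=2$ in the first. A \emph{solution} is a copy of the required structure in the random (hyper)graph $G$, viewed as a set of edges. It has $Dn$ edges, where $D=k$ for graphs and $D=1$ for hypergraphs. Given $\gamma>0$, call two solutions $H,H'$ adjacent if $|H\setminus H'|\le n^{1-\gamma}$, and call the resulting connected components \emph{$\gamma$-clusters}. A set of edges is \emph{frozen} in a $\gamma$-cluster if every member of the cluster contains all but at most $rn^{1-\gamma}$ of them.

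\begin{theorem}\label{thm:frozen}
In either setting, for every sufficiently small $\gamma>0$ there are $c,C>0$ such that the following holds.
\begin{enumerate}[(i)]
\item If $p\le cp^*$ and $n$ is large, then with probability at least $1-\exp(-n^{1-9\gamma})$ every $\gamma$-cluster has a frozen set of $(1-o(1))Dn$ edges.
\item If $p\ge Cp^*$, then a.a.s.\ the $\gamma$-cluster of the solution found by our algorithm has no frozen set of at least $Dn/2$ edges.
\end{enumerate}
\end{theorem}

In random constraint satisfaction problems, freezing has been proposed as the point at which search becomes hard; see \cite{MR}. Here it rules out two standard classes of algorithms.

\begin{corollary}\label{cor:stable}
In either setting, for every $0<\eps<1/3$ there is $c>0$ such that the following holds for $p\le cp^*$.
\begin{enumerate}[(i)]
\item Obtain $G'$ from $G$ by resampling each $r$-set independently with probability $n^{-1+\eps}$. For any map $\cA$, the probability that $\cA(G)$ is a solution in $G$, that $\cA(G')$ is a solution in $G'$, and that $|\cA(G)\setminus\cA(G')|\le n^{1-\eps}$ is $o(1)$.
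\item Let $f=(f_e)$, indexed by the $r$-sets, consist of polynomials of degree at most $n^{1-3\eps}$ in the edge indicators of $G$, with $\E\|f(G)\|_2^2=O(n)$. The probability that there is a solution $H$ with $f_e(G)\ge1$ for $e\in H$ and $f_e(G)\le1/2$ for $e\notin H$ is $o(1)$.
\end{enumerate}
\end{corollary}

Section \ref{sec:def} sets up a common language for graphs and hypergraphs. Section \ref{sec:conn} contains the Connecting Lemma and the Covering Lemma, and Section \ref{sec:abs} constructs absorbers. We prove Theorems \ref{thm:graph} and \ref{thm:hyper} in Section \ref{sec:main}, and Theorem \ref{thm:frozen} and its corollary in Section \ref{sec:frozen}. Section \ref{sec:remarks} discusses what remains open.

\subsubsection*{Notation}
The vertex set is $V=[n]$, with $n$ large, and logarithms are natural. We write $v(F)$ and $e(F)$ for the numbers of vertices and edges of an $r$-graph $F$. Two vertices are \emph{neighbours} if they lie in a common edge; distance and connectivity refer to this relation. A \emph{tuple} is a sequence of $k$ distinct vertices. A bar reverses a sequence, and juxtaposition is concatenation. We write $(N)_k=N(N-1)\cdots(N-k+1)$. The letter $K$ denotes a constant which depends only on $k$ and may change from line to line.

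\subsection{Overview of the proofs}

We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, in the form developed in \cite{ABKP,AKPP,KO,NS}. One first builds a path from which any subset of a \emph{reservoir} $X$ can be removed. One then covers the remaining vertices, borrowing from $X$ when necessary.

Let $q$ be the probability that a given vertex extends a given path. The covering step in \cite{AKPP} uses a reservoir with $|X|q\ge C\log n$, so that the path never gets stuck. We show that $|X|q\ge C$ is enough. At this density a constant fraction of all ends cannot be extended. We therefore choose each end by looking one logarithmic stretch ahead, into a set of vertices which the current stretch does not touch.

A connection between two given ends takes $O(L)$ vertices. For graphs with $k\ge3$ we spend one connection per reservoir vertex, and in the other cases $O(L)$ connections. So $|X|$ has order $n/L$ or $n/L^2$, which explains $p^*$. The polynomial running time comes from colour coding \cite{AYZ}.

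For Theorem \ref{thm:frozen} we show, roughly, that the variation within any cluster is governed by a set which behaves like a reservoir, and that this set has size $O(n/L)$ or $O(n/L^2)$ respectively. We apply the first moment method to long sequences of solutions, each adding a prescribed number of new edges. Such sequences come from work on the overlap gap property, in particular from Wein \cite{Wein}.

\section{Definitions of paths and connectors}\label{sec:def}

Fix $k\ge2$ and $r\in\{2,k+1\}$, and let $G\sim\Grnp$. The case $r=2$ is that of Theorem \ref{thm:graph}, and the case $r=k+1$ is that of Theorem \ref{thm:hyper}. Put
\[
D=\binom{k}{r-1},\qquad q=p^D,\qquad \alpha=k-\frac1D\binom kr,\qquad
\Lambda=\begin{cases}L&\text{if $r=2$ and $k\ge3$,}\\ L^2&\text{otherwise.}\end{cases}
\]
Thus $\alpha=(k+1)/2$ for graphs and $\alpha=k$ for hypergraphs, and $p=p^*$ means $nq=\Lambda$.

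\begin{itemize}
\item A set or tuple is a \textbf{clique} if all its $r$-subsets are edges. For $r=k+1$ every tuple is a clique. We write $\cK(A)$ for the set of tuples in $A$ which are cliques of $G$.
\item A \textbf{path} is a sequence of $\ell\ge k$ distinct vertices. Its edges are the $r$-sets that lie within at most $k+1$ consecutive vertices, so it has $D(\ell-\alpha)$ edges. It goes \emph{from} its first tuple \emph{to} its last tuple. A \emph{window} is a set of $k+1$ consecutive vertices. Each edge is a \emph{back edge} of its last vertex, and a vertex with $k$ predecessors has $D$ back edges.
\item A \textbf{Hamilton cycle} is defined in the same way from a directed cyclic ordering of $V$. Each vertex has $D$ back edges and lies in $rD$ edges.
\item A \textbf{connector} is a path on more than $3k$ vertices with the edges inside its first and last tuples removed. It goes \emph{through} $W$ if all its other vertices lie in $W$. A connector between two cliques forms a path with them.
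\end{itemize}

Suppose that $v(J)\ge2$ and that the vertices of the $r$-graph $J$ can be ordered so that each has at most $k$ earlier neighbours. This holds for subgraphs of paths. The first vertex completes no edge, the second at most $D/2$ edges, and every other vertex at most $D$. Hence
\begin{equation}\label{eq:sparse}
e(J)\le D\,(v(J)-3/2).
\end{equation}

Given \emph{lists} $S_u\subseteq V$ for the vertices $u$ of an $r$-graph $F$, a \emph{placement} is an injection $\phi$ with $\phi(u)\in S_u$ for all $u$. All searches in our algorithm use the following instance of colour coding.

\begin{lemma}\label{lem:colour}
Let $F$ have $h=O(\log n)$ vertices, ordered so that every edge lies within $b=O(1)$ consecutive vertices. Given any lists, one can find a placement with $\phi(F)\subseteq G$, or decide that there is none, in deterministic polynomial time. Only $r$-sets which the lists allow as images of edges of $F$ are examined.
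\end{lemma}

\begin{proof}
By \cite{AYZ}, one can construct in time $2^{O(h)}n^{O(1)}$ a family of colourings $V\to[h]$ such that every $h$-set receives distinct colours in one of them. For each colouring, place the vertices in order, on distinct colours, by dynamic programming. A state consists of the set of colours used and the last $b$ images, so there are at most $2^hn^b$ states.
\end{proof}

\section{Connecting Lemma}\label{sec:conn}

Let $\lambda_0=\lambda_0(k)$ be a large constant. In this section $N$ and $\ell$ are integers with
\begin{equation}\label{eq:param}
n/\log^2n\le N\le n,\qquad L\le\ell\le\log n,\qquad \lambda:=Nq\ge\lambda_0,\qquad \lambda^\ell\ge n^{20k^2}.
\end{equation}
For $\ell=\lfloor\log n\rfloor$ the last condition follows from the third.

We need paths that pick up vertices of a prescribed set $Y$, at a rate depending on $y=|Y|$. For $1\le y\le2N$ let
\[
g(y)=\lceil\log(6N/y)\rceil,\qquad z(y)=\lceil\ell/(4g(y))\rceil,
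\]
and call the positions $\lceil\ell/3\rceil+jg(y)$, $0\le j<z(y)$, \emph{special}. They lie in the middle third of $[\ell]$. We have $z(y)\le y$, because $z(y)=1$ when $y<\ell$. For $y=0$ no position is special and $z(0)=0$. Put $y^*=y$ if $y\ge1$, and $y^*=N$ if $y=0$.

\begin{definition}
A \emph{frame} is a quadruple $(A,W,B,Y)$ of vertex sets with $|A|=|W|=|B|=N$ and $y=|Y|\le2N$, which are pairwise disjoint except that $W=B$ is allowed. A tuple $\ba$ in $A$ is \emph{joined} to a tuple $\bb$ in $B$ if $G$ has an $\ell$-vertex path from $\ba$ to $\bb$ with its special positions in $Y$ and its other inner vertices in $W$.
\end{definition}

Let $\kappa=(N)_k\,p^{\binom kr}$ be the expected size of $\cK(A)$ for an $N$-set $A$. Then $\kappa\ge N^\alpha/2\ge N^{3/2}/2$.

\begin{lemma}[Connecting Lemma]\label{lem:conn}
There is $\delta=\delta(k)>0$ such that the following holds under \eqref{eq:param}.
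\begin{enumerate}[(i)]
\item Fix a set $W$ of size at least $N$, and pairwise disjoint tuples $\ba_1,\bb_1,\dots,\ba_s,\bb_s$ outside $W$. With probability at least $1-\exp(-\delta\min\{s\lambda,n^{1.4}\})$, for some $i$ there is an $\ell$-vertex connector from $\ba_i$ to $\bb_i$ through $W$.
\item Fix a frame. With probability at least $1-\exp(-y^*n^{0.4})$, at least $0.9\kappa^2$ pairs are joined.
\end{enumerate}
\end{lemma}

Part (i) is a version of the Janson argument in \cite{NS} which loses no powers of $\ell$. Part (ii) is what allows a small reservoir. We use the following form of Janson's inequality \cite[Theorems 2.14 and 2.18]{JLR}.

\begin{theorem}\label{thm:janson}
Select the elements of a finite set independently, possibly with different probabilities, and let $(E_i)$ be a family of nonempty subsets. Let $X$ count the $i$ for which all of $E_i$ is selected, and let $\mu=\E X$. Let $\Delta$ be the sum of $\Pr[E_i\cup E_j\text{ is selected}]$ over all ordered pairs with $E_i\cap E_j\ne\emptyset$, including $i=j$. Then $\Pr[X=0]\le e^{-\mu^2/\Delta}$, and $\Pr[X\le\mu-t]\le e^{-t^2/(2\Delta)}$ for $t\ge0$.
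\end{theorem}

We bound $\Delta$ with the next claim, whose proof is postponed to Section \ref{sec:overlap}.

\begin{claim}\label{cl:overlap}
Let $F$ be an $r$-graph on $h$ vertices, each with at most $4k$ neighbours. Let $T\subseteq V(F)$ be a set of \emph{roots} spanning no edge. Suppose that any two lists are equal or disjoint, and that roots have lists of size one. Let $\xi$ be the number of edges shared by the images of two independent uniformly random placements. Then $\E[p^{-\xi}\mathbf 1_{\xi>0}]\le e^\Sigma-1$, where
\[
\Sigma=\sum_Jh_J\,p^{-e(J)}\prod_{u\in V(J)\setminus T}\frac{4ek}{|S_u|}.
\]
The sum is over connected $J\subseteq F$ with $e(J)>0$. Here $h_J=1$ if $J$ contains a root, and $h_J=h$ otherwise.
\end{claim}

In such an $F$, each vertex lies in at most $K^v$ connected subgraphs on $v$ vertices.

\begin{proof}[Proof of Lemma \ref{lem:conn}]
We first estimate $\Sigma$ when $F$ is a path without roots, or a connector rooted at its end tuples. Suppose that special positions have a list of size $y$, and that the other non-roots have lists of size at least $N/2$. A connected $J$ with $v\ge1$ non-roots contains at most $1+k(v+2k)/g(y)$ special positions, and $(2N/y)^{1/g(y)}\le e$. So its product in $\Sigma$ is at most $(N/y^*)K^vN^{-v}$. By \eqref{eq:sparse}, the subgraphs without a root contribute at most
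\begin{equation}\label{eq:unrooted}
\ell^2\,\frac N{y^*}\sum_{v\ge2}K^vN^{-v}q^{-(v-3/2)}=O\Big(\frac{\ell^2}{y^*\sqrt N}\Big).
\end{equation}
Now let $J$ contain a root. If $J$ avoids the middle third, then it has no special position and has roots at one end only. Counting back edges from that end gives $e(J)\le Dv$. If $J$ meets the middle third, then $v\ge\ell/(4k)$ and $e(J)\le D(v+k)$. So the subgraphs with a root contribute at most
\begin{equation}\label{eq:rooted}
\sum_{v\ge1}\Big(\frac K\lambda\Big)^v+Nq^{-k}\sum_{v\ge\ell/(4k)}\Big(\frac K\lambda\Big)^v\le\frac{2K}\lambda+2n^{k+1}\lambda^{-\ell/(8k)}=O(1/\lambda).
\end{equation}

(i) Apply Theorem \ref{thm:janson} to all possible connectors for all $i$, with $y=0$. The ratio $\Delta/\mu^2$ is the mean of $p^{-\xi}\mathbf 1_{\xi>0}$ over two independent random members of this family. With probability $1/s$ they have the same ends, and we apply Claim \ref{cl:overlap} to the rooted connector. Otherwise their common edges lie in $W$, and we apply it to the path of inner vertices. Thus $\Delta/\mu^2=O(1/(s\lambda)+\ell^2N^{-3/2})$, which proves (i).

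(ii) Put $M=50y^*n^{0.4}$ and $\theta=M/\kappa^2=o(1)$. \emph{Mark} each pair consisting of a tuple in $A$ and a tuple in $B$ with probability $\theta$, independently of everything else. Apply Theorem \ref{thm:janson} to all paths allowed by the frame, where a path needs its edges and also the mark of its pair of ends.

Pairs of paths with different ends contribute $o(1/M)$ to $\Delta/\mu^2$, by Claim \ref{cl:overlap} and \eqref{eq:unrooted}. Two random paths have the same ends with probability $(N)_k^{-2}$. They then share a mark and the $2\binom kr$ edges inside the ends, and what remains are two random placements of a rooted connector. By \eqref{eq:unrooted} and \eqref{eq:rooted}, these pairs contribute at most $e^{O(1/\lambda)+o(1)}/(\theta\kappa^2)$. Hence $\Delta/\mu^2\le1.02/M$, and
\[
\Pr[\text{no joined pair is marked}]\le e^{-0.98M}.
\]
On the other hand, given any $G$ with fewer than $0.9\kappa^2$ joined pairs, this event has probability at least $(1-\theta)^{0.9\kappa^2}\ge e^{-0.91M}$. So such $G$ have total probability at most $e^{-0.07M}$.
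\end{proof}

\subsection{A consequence of the Connecting Lemma}

\begin{lemma}[Covering Lemma]\label{lem:cover}
Let $N\ge n/\log^2n$ and $Nq\ge\lambda_0$, and fix $R\subseteq V$ with $|R|\ge200N$. There is a deterministic polynomial-time algorithm for which the following holds a.a.s. Examining only $G[R]$, it finds disjoint $\ba,\bb\in\cK(R)$. Then, given any $Z\subseteq V\setminus R$ and examining only $G[R\cup Z]$, it finds a path $P$ from $\ba$ to $\bb$ with $Z\subseteq V(P)\subseteq Z\cup R$.
\end{lemma}

\begin{proof}
Let $\ell=\lfloor\log n\rfloor$. We first show that a.a.s.\ $|\cK(A)|\le1.01\kappa$ for every $N$-set $A$. This is trivial for hypergraphs. For graphs let $\mu=\E|\cK(V)|$, so that $\mu\le2\kappa\log^{2k}n$. Claim \ref{cl:overlap} and \eqref{eq:sparse} give $\Delta=O(\mu^2n^{-3/2})$. By Chebyshev's inequality, a.a.s.\ $|\cK(V)|\le\mu+\kappa/200$. By Theorem \ref{thm:janson}, for each $A$ we have $|\cK(V)\setminus\cK(A)|\ge\mu-\kappa-\kappa/200$ with probability $1-e^{-\omega(n)}$. A union bound over $A$ gives the assertion.

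Call a frame \emph{typical} if more than three quarters of the pairs in $\cK(A)\times\cK(B)$ are joined. By the bound just proved, every frame satisfying the conclusion of Lemma \ref{lem:conn}(ii) is typical. There are at most $8^n$ frames with $Y=\emptyset$, so a.a.s.\ all of these are typical.

Call a tuple $\bc$ \emph{good for $(B,Y)$} if more than half of $\cK(B)$ can be reached from $\bc$ by $\ell$-vertex paths with special positions in $Y$ and all other vertices after $\bc$ in $B$. By averaging, if $(A,B,B,Y)$ is typical then more than half of $\cK(A)$ is good for $(B,Y)$.

We maintain a path $P$ and a \emph{pending} pair $(B,Y)$, disjoint from $P$, for which the last tuple of $P$ is good. Suppose that $(B',Y')$ is disjoint from $V(P)\cup B\cup Y$ and that $(B,B',B',Y')$ is typical. More than half of $\cK(B)$ can be reached from the end of $P$, and more than half of it is good for $(B',Y')$. So we can extend $P$ within $B\cup Y$ to a tuple which is good for $(B',Y')$, and make this the pending pair. We call this a \emph{move to} $(B',Y')$. It takes polynomial time by Lemma \ref{lem:colour}.

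Fix disjoint subsets of $R$: sets $T_1,\dots,T_6$ of size $N$, and sets $R_j,R_j'$ of size $26N$ for $j=1,2,3$. Choose $\ba\in\cK(T_1)$ good for $(T_2,\emptyset)$ and $\rev\bb\in\cK(T_6)$ good for $(T_5,\emptyset)$. Given $Z$, start with $P=\ba$ and the pending pair $(T_2,\emptyset)$.

\emph{Phase 1.} While $Z\setminus(V(P)\cup B)$ contains an $N$-set $B'$, move to $(B',\emptyset)$. At the end $|Z\setminus V(P)|<2N$.

\emph{Phase 2.} The next move will cover $\ell-k$ vertices of $Z$ if $B\subseteq Z$, and $z(|Y|)$ vertices of $Z$ if $B\subseteq R$. So we know the number $y$ of vertices of $Z$ which it will leave uncovered. While $y\ge1$, perform the following \emph{round}. Let $j\ge1$ be least with $y\le n^{j/3}$, and let $A'$ and $B'$ consist of the first $N$ unused vertices of $R_j$ and $R_j'$, respectively. Move to $(A',\emptyset)$. Then move to $(B',Y')$, where $Y'=Z\setminus V(P)$ has size $y$.

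A round accounts for $z(y)$ vertices of $Z$, and for at most $\ell$ vertices of each of $R_j$ and $R_j'$. We have $\ell\le4g(y)z(y)$, and $g$ is non-increasing. So the total number of vertices taken from any one of these sets is at most
\[
4\sum_{i=1}^{2N}g(i)\le8N(2+\log3)<25N,
\]
and $A'$ and $B'$ always exist.

We must check that the frames $(A',B',B',Y')$ are typical. There are at most $n^{j/3}$ rounds with a given $j$, so $A'$ and $B'$ are determined by at most $2\ell n^{j/3}$ used vertices. Also $n^{(j-1)/3}\le|Y'|\le n^{j/3}$. Whatever $Z$ and $G$ are, the frame therefore belongs to a fixed family of $\exp(O(n^{j/3}\log^2n))$ frames. For each of them the conclusion of Lemma \ref{lem:conn}(ii) fails with probability at most $\exp(-n^{(j-1)/3+0.4})$. So a.a.s.\ all of them are typical.

\emph{Phase 3.} When $y=0$, move to $(T_3,\emptyset)$. Now $P$ covers $Z$. Its last tuple reaches more than half of $\cK(T_3)$ within $T_3$, and $\rev\bb$ reaches more than half of $\cK(T_5)$ within $T_5$. This gives more than a quarter of the pairs in $\cK(T_3)\times\cK(T_5)$, after reversing the second tuple. Since $(T_3,T_4,T_5,\emptyset)$ is typical, one of these pairs is joined through $T_4$. This completes $P$ to a path ending in $\bb$.
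\end{proof}

\subsection{Proof of Claim \ref{cl:overlap}}\label{sec:overlap}

Let $\phi,\phi'$ be the two placements, and fix $\phi$. The expectation is at most
\[
\sum_Jp^{-e(J)}\Pr[\phi(J)\subseteq\phi'(F)],
\]
where $J$ ranges over the nonempty subgraphs of $F$ without isolated vertices. If $\phi(J)\subseteq\phi'(F)$, then $(\phi')^{-1}\circ\phi$ embeds $J$ into $F$, fixing roots and preserving lists. Build such an embedding one component at a time. The first vertex of a component without a root has at most $h$ possible images, and every other non-root has at most $4k$.

A given embedding prescribes the value of $\phi'$ at $j_S$ non-roots with list $S$, for each $S$. It occurs with probability $\prod_S1/(|S|)_{j_S}\le\prod_S(e/|S|)^{j_S}$. So the term of $J$ is at most the product of the terms of its components in $\Sigma$. The sum of these products over all nonempty sets of connected subgraphs is at most $e^\Sigma-1$. \qed

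\section{Absorbers}\label{sec:abs}

\begin{definition}
An $r$-graph $A$ is an \emph{absorber for} $X\subseteq V(A)$ if there are tuples $\ba,\bb$ outside $X$ such that, for each $X'\subseteq X$, some path $A_{X'}\subseteq A$ from $\ba$ to $\bb$ has vertex set $V(A)\setminus X'$.
\end{definition}

\begin{lemma}\label{lem:abs}
There are $\delta_1,C>0$, depending only on $k$, such that the following holds for $nq\ge C\Lambda$. Fix disjoint sets $U$ and $X_0$ of sizes $2\lfloor n/100\rfloor$ and $\lfloor n/100\rfloor$. A deterministic polynomial-time algorithm a.a.s.\ finds an absorber $A\subseteq G[U\cup X_0]$ for $X=V(A)\cap X_0$, with $|X|\ge\delta_1n/\Lambda$. It examines only $r$-subsets of $U\cup X_0$ which meet $U$. Each $A_{X'}$ can be computed in polynomial time, and adding one vertex to $X'$ changes $O(L)$ of its edges.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:abs}}

For $\rho\ge0$, take a vertex $x$ and disjoint tuples $\ba,\bb,\bu_1,\dots,\bu_\rho,\bv_1,\dots,\bv_\rho$, and put $\bu_{\rho+1}=\bv_{\rho+1}=\bb$. The \emph{backbone} $\mathrm B_\rho$ is the union of the paths
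\[
\rev\ba\,\bu_1,\qquad\rev\ba\,x\,\bv_1,\qquad\rev{\bu_i}\,\bu_{i+1},\qquad\rev{\bv_i}\,\bv_{i+1}\qquad(1\le i\le\rho).
\]
Add disjoint connectors $Q_i$ from $\bu_i$ to $\rev{\bv_i}$, $1\le i\le\rho$, with new inner vertices. Then
\[
\rev\ba\,Q_1\,\rev{Q_2}\,Q_3\cdots\bb\qquad\text{and}\qquad\rev\ba\,x\,\rev{Q_1}\,Q_2\,\rev{Q_3}\cdots\bb
\]
are both paths. So we have an absorber for $\{x\}$, whose two paths differ only in backbone edges.

For large $\rho$ this is the absorber of \cite{NS}, which goes back to \cite{KO,Mon}; see also \cite{AKPP}. For $\rho=0$ it is the usual absorber from the dense setting, as in \cite{RRS}. The gain for graphs with $k\ge3$ comes from the fact that $\mathrm B_0$ is then sparse enough to use.

Put $N=\lfloor n/200\rfloor$ and $\ell=\lceil40k^2L\rceil$. For large $C$ we have $\lambda=Nq\ge L$, so \eqref{eq:param} holds. Let $\rho=0$ if $\Lambda=L$, and $\rho=\ell$ otherwise.

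\begin{claim}\label{cl:backbone}
A.a.s., for any two disjoint $N$-sets, $G$ contains a copy of $\mathrm B_\rho$ with $x$ in the first set and all other vertices in the second.
\end{claim}

\begin{proof}
By Theorem \ref{thm:janson}, Claim \ref{cl:overlap} and a union bound over at most $3^n$ pairs of sets, it suffices to show that $\Sigma=o(1/n)$.

Let $\rho=0$, so that $r=2$ and $k\ge3$. Then $\mathrm B_0$ is a path on $2k$ vertices together with a vertex $x$ adjacent to all of them. We claim that $e(J)\le k(v(J)-1)$ for every subgraph $J$ with an edge. If $x\notin V(J)$, use \eqref{eq:sparse}. Suppose that $J$ consists of $x$ and $j$ other vertices. For $j\le k$ we have $e(J)\le\binom{j+1}2\le kj$. For $j>k$ we have $e(J)\le j+kj-\binom{k+1}2\le kj$, because $j\le2k\le\binom{k+1}2$. Hence $\Sigma=O(1/(N\lambda))=o(1/n)$.

Let $\rho=\ell$, and arrange $\ba,\bu_1,\dots,\bu_\rho,\bb,\bv_\rho,\dots,\bv_1,x$ in a circle. If $J$ misses one of the tuples entirely, list its vertices around the circle, starting after that tuple and reading each tuple from its first entry. Every vertex has at most $k$ earlier neighbours, so \eqref{eq:sparse} applies. As in \eqref{eq:unrooted}, these $J$ contribute $O(\ell^2N^{-3/2})$.

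If $J$ meets every tuple, then $v(J)\ge2\ell$. At most $4kD$ edges meet $\bb$, so $e(J)\le D(v(J)+4k)$. These $J$ contribute at most $K\ell^2q^{-4k}\sum_{v\ge2\ell}(K/\lambda)^v=O(\ell^2n^{4k}\lambda^{-\ell})=o(1/n)$.
\end{proof}

Split $U$ into equal parts $U_1,U_2$, and put
\[
t=\Big\lfloor\frac n{1000k\ell(\rho+1)}\Big\rfloor=\Theta(n/\Lambda),\qquad s=\lfloor t/4\rfloor.
\]
Using Claim \ref{cl:backbone}, greedily find $t$ disjoint backbones, each with $x$ in $X_0$ and the rest in $U_1$. Lemma \ref{lem:colour} applies with the ordering $\ba,x,\bu_1,\bv_1,\bu_2,\bv_2,\dots,\bb$. Condition on these backbones. No $r$-set meeting $U_2$ has been examined.

Since $s\lambda=\Omega(Cn)$, for large $C$ the failure probability in Lemma \ref{lem:conn}(i) is below $10^{-n}$. So a.a.s.\ the following two statements hold for every $W\subseteq U_2$ with $|W|\ge N$.
\begin{enumerate}[(a)]
\item Among any $s$ of the $t\rho$ pairs $(\bu_i,\rev{\bv_i})$, one has an $\ell$-vertex connector through $W$.
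\item For any two disjoint sets of $s$ backbones, there is an $\ell$-vertex connector through $W$ from the tuple $\bb$ of a backbone in the first set to the tuple $\rev\ba$ of one in the second.
\end{enumerate}
For (b), pair the two sets in a fixed way before applying the lemma. We will use at most $t(\rho+1)$ connectors, so at least $N$ vertices of $U_2$ always stay unused.

Go through the pairs in (a), connecting each through unused vertices of $U_2$ if possible. Fewer than $s$ attempts fail, by (a) for the final unused set. This gives at least $t-s$ disjoint single-vertex absorbers.

We chain them by depth-first search, as in \cite{BKS}. Each absorber is unvisited, on a stack, or finished. If the stack is empty, push an unvisited absorber. Otherwise look for a connector, through unused vertices of $U_2$, from the end of the top absorber to the start of an unvisited one. If there is one, use it and push that absorber. If not, pop the top absorber and declare it finished.

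Stop when there are equally many finished and unvisited absorbers. By (b) both numbers are below $s$, so the stack holds at least $t-3s\ge t/4$ absorbers. Together with the connectors between them, they form the required $A$. \qed

\section{Proof of the main results}\label{sec:main}

\begin{proof}[Proof of Theorems \ref{thm:graph} and \ref{thm:hyper}]
Let $nq\ge C\Lambda$ with $C$ large, and put $N=\lfloor\delta_1n/(202\Lambda)\rfloor$. Then $N\ge n/\log^2n$ and $Nq\ge\lambda_0$. Fix disjoint sets $U,X_0,W_0,W_1,W_2,W_3$, where $|U|=2\lfloor n/100\rfloor$ and the others have size $\lfloor n/100\rfloor$. The algorithm has five steps.
\begin{enumerate}
\item Find an absorber $A$ for a set $X$ by Lemma \ref{lem:abs}. Split $X$ into $X_1$ and $X_2$ with $|X_1|=200N$ and $|X_2|\ge2N$. (The set $X_2$ is needed only for Theorem \ref{thm:frozen}(ii).)
\item Apply Lemma \ref{lem:cover} with $R=W_0$ and $Z=U\setminus V(A)$ to obtain a path $P_1$.
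\item Run the first stage of Lemma \ref{lem:cover} with $R=X_1$ to obtain $\ba,\bb\in\cK(X_1)$.
\item Find three connectors on $\lfloor\log n\rfloor$ vertices: from the end of $A$ to the start of $P_1$ through $W_1$, from the end of $P_1$ to $\ba$ through $W_2$, and from $\bb$ to the start of $A$ through $W_3$.
\item Let $Z$ be the set of vertices outside $A$, $P_1$ and the three connectors. Run the second stage of Lemma \ref{lem:cover} to obtain a path $P_2$ from $\ba$ to $\bb$ with $Z\subseteq V(P_2)\subseteq Z\cup X_1$.
\end{enumerate}
Let $X'=V(P_2)\cap X$. The paths $A_{X'}$, $P_1$ and $P_2$, with the three connectors, form a Hamilton cycle. The algorithm is deterministic, runs in polynomial time and does not use the value of $p$.

Steps 1 and 2 succeed a.a.s.\ by the lemmas quoted. The set $X_1$ is determined by the $r$-sets meeting $U$, so it is independent of $G-U$. The conclusion of Lemma \ref{lem:cover} for $R=X_1$, restricted to sets $Z$ disjoint from $U$, depends only on $G-U$. It therefore holds a.a.s., which covers Steps 3 and 5. Finally, Steps 1--3 examine no $r$-set meeting $W_1\cup W_2\cup W_3$. Since $|W_i|q\to\infty$, Step 4 succeeds a.a.s.\ by Lemma \ref{lem:conn}(i), applied with $s=1$ and with $|W_i|$ in place of $N$.
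\end{proof}

\section{Frozen clusters}\label{sec:frozen}

Let $\gamma>0$ be small in terms of $k$, and put $m=n^\gamma$ and $w=n/m$. We begin with the easier half of Theorem \ref{thm:frozen}.

\begin{proof}[Proof of Theorem \ref{thm:frozen}(ii)]
Keep the notation of Section \ref{sec:main}, and let $\ell=\lfloor\log n\rfloor$ and $s=\lfloor n/(20k)\rfloor$. The path $P_2$ has at least $0.95n$ vertices and avoids $U\cup X_2$. A \emph{site} is a pair of consecutive disjoint tuples $\bc\bc'$ on $P_2$. The algorithm has not examined the $r$-sets which meet $X_2$ and avoid $U$. For large $C$, Lemma \ref{lem:conn}(i) and a union bound over at most $4^n$ choices show that a.a.s., for any $s$ disjoint sites and any $N$-set $W\subseteq X_2$, one of the sites has an $\ell$-vertex connector from $\bc$ to $\bc'$ through $W$.

Suppose that $E^*$ is frozen in the cluster of the output and $|E^*|\ge Dn/2$. Then $P_2$ contains at least $0.43Dn$ edges of $E^*$. So there are at least $0.4n$ sites in which the first vertex of $\bc'$ has a back edge in $E^*$, and we can choose $2s$ disjoint ones among them. Greedily find disjoint connectors through $X_2$ for $\lfloor N/\ell\rfloor$ of these.

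Insert the connectors into the cycle one at a time, removing their inner vertices from the absorber. Each insertion changes $O(\log^2n)$ edges, so we stay in the cluster. The last cycle misses at least $\lfloor N/\ell\rfloor>rw$ edges of $E^*$, a contradiction.
\end{proof}

We turn to part (i). Its conclusion is preserved when edges of $G$ are deleted, so we may assume that $nq=c\Lambda$. Constants implicit in $O(\cdot)$ may depend on $k$ and $\gamma$, but not on $c$. We will use that, for $M\ge w$,
\begin{equation}\label{eq:binom}
\sum_{i\le j}\binom Mi\le\sum_{i\le j}\Big(\frac Mw\Big)^i\frac{w^i}{i!}\le\Big(\frac Mw\Big)^je^w.
\end{equation}

Let $U$ be an $r$-graph on $V$. A \emph{candidate} for $U$ is a Hamilton cycle $H$ on $V$, not necessarily in $G$, with $w\le|H\setminus U|\le2w$. The edges of $H\setminus U$ are \emph{fresh}, and $\Phi(H)$ is the set of their vertices. Note that $w/D\le|\Phi(H)|\le2rw$. A vertex of $H$ is
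\begin{itemize}
\item \emph{old} if none of its back edges is fresh;
\item \emph{free} if its distance in $U$ from each of its $k$ predecessors exceeds $2$, so that all its back edges are fresh;
\item \emph{bad} otherwise.
\end{itemize}
Let $x(H)$ be the number of bad vertices. A \emph{run} is a maximal interval of vertices which are not old. The last vertex of a run is bad, because it and its predecessor are both neighbours in $U$ of the following old vertex. So there are at most $x(H)$ runs.

A vertex is \emph{mixed} if the $2k+1$ consecutive vertices centred at it are neither all old nor all free. Such an interval contains a bad vertex or the first vertex of a run. Hence
\begin{equation}\label{eq:mixed}
\text{at most $5k\,x(H)$ vertices are mixed, and every vertex of $\Phi(H)$ is free or mixed.}
\end{equation}

A \emph{ladder} is a sequence $H_0,\dots,H_t$ of Hamilton cycles in which each $H_i$, $i\ge1$, is a candidate for $U_{i-1}=H_0\cup\dots\cup H_{i-1}$. Write $\Phi_i=\Phi(H_i)$, $x_i=x(H_i)$ and $S_i=\Phi_1\cup\dots\cup\Phi_i$. All edges of $U_i\setminus H_0$ lie inside $S_i$. Since Hamilton cycles are regular, a vertex outside $S_i$ lies in the same edges of $H_i$ as of $H_0$. The ladder is \emph{short} if $t\le m\log n$. Then $e(U_t)\le3n\log n$, and every vertex has at most $m^2$ neighbours in $U_t$.

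\begin{definition}
A set $R\subseteq V$ \emph{controls} a ladder if the following holds for all $i\in[t]$, $x\ge1$ and $R'\subseteq R$. The candidates $H$ for $U_{i-1}$ with $\Phi(H)\subseteq S_t$, $x(H)=x$ and $\Phi(H)\cap R=R'$ give at most $m^{16k^2x}e^{2w}$ different sets $\Phi(H)$.
\end{definition}

Thus the fresh part of a candidate is nearly determined, as a vertex set, by its intersection with $R$. The next two claims hold for a sufficiently small constant $\eps_0=\eps_0(k)>0$.

\begin{claim}\label{cl:ladder}
With probability at least $1-e^{-n}$, every short ladder in $G$ controlled by a set $R$ with $|R|\le\eps_0/q$ satisfies
\[
t\le3m\log\log n\qquad\text{and}\qquad\sum_{i=1}^t|\Phi_i\setminus(R\cap S_{i-1})|\le\frac{6n}{\gamma L}.
\]
\end{claim}

\begin{claim}\label{cl:control}
Let $\Lambda=L^2$. With probability at least $1-2\exp(-2n/m^9)$, the following holds for every short ladder in $G$. Suppose that $|S_t|\le7n/(\gamma L)$, and that all but at most $7rDn/(\gamma L)$ edges of $U_t\setminus H_0$ lie inside a set $R$ with $|R|\le\eps_0/q$. Then some set of size $O(n/L^2)$ controls the ladder.
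\end{claim}

\begin{proof}[Proof of Theorem \ref{thm:frozen}(i)]
Assume the conclusions of the claims. We show by induction on $t$ that every ladder in $G$ is short and is controlled by a set of size at most $\eps_0/q=\eps_0n/(c\Lambda)$. This is trivial for $t=0$.

Let $R$ be such a set for $H_0,\dots,H_{t-1}$, and apply Claim \ref{cl:ladder} to that ladder. It shows that $H_0,\dots,H_t$ is short. The sum in the claim bounds both $|S_{t-1}|$ and $\sum_{i<t}|\Phi_i\setminus R|$. Each vertex lies in $rD$ edges of $H_i$, and $H_t$ adds at most $2w$ edges. So $H_0,\dots,H_t$ and $R$ satisfy the two hypotheses of Claim \ref{cl:control}. If $\Lambda=L^2$, that claim gives a controlling set of size $O(n/\Lambda)$. If $\Lambda=L$, then $S_t$ itself is such a set. For small $c$ this completes the induction.

Now take a longest ladder within a given cluster. Every $H$ in the cluster has fewer than $w$ edges outside $U_t$. Indeed, otherwise the first solution with at least $w$ such edges on a walk from $H_0$ to $H$ would extend the ladder.

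Let $E^*$ consist of the edges of $H_0$ not contained in $S_t$. Then $|E^*|\ge D(n-|S_t|)=(1-o(1))Dn$. An edge of $H\setminus H_0$ with a vertex outside $S_t$ is not in $U_t$. So, by regularity,
\[
|E^*\setminus H|\le\sum_{v\notin S_t}\deg_{H_0\setminus H}(v)=\sum_{v\notin S_t}\deg_{H\setminus H_0}(v)\le rw.\qedhere
\]
\end{proof}

\subsection{Proof of Claim \ref{cl:ladder}}

Consider a short ladder on $V$ with $t\ge1$, controlled by $R$ with $|R|\le\eps_0/q$. Put $F_i=H_i\setminus U_{i-1}$ and $g_i=|\Phi_i\setminus(R\cap S_{i-1})|$. Let $\chi(v)$ be the least $i$ with $v\in\Phi_i$, or $\infty$ if there is none. The \emph{record} of the ladder consists of $H_0$, $R$, $\chi$ and the sequence $(F_i,x_i)_{i\le t}$. Its \emph{value} is $\prod_ie^wm^{g_i/2}$.

We show that the expected total value of the records with $U_t\subseteq G$ is at most $(4nq)^n$. By Markov's inequality, with probability at least $1-e^{-n}$ every such record then has value at most $(4enq)^n\le(\log n)^{3n}$. This gives both bounds of the claim.

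Let $b(\chi)$ count the consecutive pairs of $H_0$ on which $\chi$ differs. Let $u,v$ be such a pair, with $i=\chi(v)<\chi(u)$. Then $u$ lies in the same edges of $H_i$ as of $H_0$, so in $H_i$ it is old and within $k$ positions of $v$. Since $v\in\Phi_i$, the vertex $v$ is mixed in $H_i$. Thus $b(\chi)\le10k\sum_ix_i$ by \eqref{eq:mixed}, and we may multiply the value of each record by
\[
m^{-2b(\chi)}\prod_im^{20kx_i}\ge1.
\]
The map $\chi$ is not constant and takes values in a fixed set of size at most $m^2$, so $\sum_\chi m^{-2b(\chi)}\le2^n$. There are at most $2^n$ sets $R$, and $\sum_{H_0}p^{e(H_0)}\le(nq)^n$. It therefore suffices to prove that, for fixed $H_0,R,\chi$ and fixed earlier terms of a record,
\begin{equation}\label{eq:stage}
\sum_{(F_i,x_i)}p^{|F_i|}e^wm^{g_i/2+20kx_i}\le\frac12.
\end{equation}

Fix $x=x_i$ and $\Phi=\Phi_i$. The set $F_i$ is determined by the runs of $H_i$, each with the $k$ vertices before it. We specify these as follows.
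\begin{itemize}
\item Choose the set of vertices immediately preceding a run, in at most $m^xe^w$ ways by \eqref{eq:binom}. Each is old, so its $k-1$ predecessors can be chosen in at most $m^{2k}$ ways.
\item List the runs in increasing order of these vertices. Choose their lengths and their patterns of free and bad vertices, in at most $K^w$ ways.
\item Choose the vertices of each run in order. There are at most $|\Phi|\le2rw$ choices for a free vertex and at most $m^5$ for a bad one.
\end{itemize}
A free vertex has $D$ fresh back edges and a bad vertex has at least one. There are at least $|\Phi|-5kx$ free vertices by \eqref{eq:mixed}, and $1/m\le wq\le1$. So for fixed $x$ and $\Phi$,
\[
\sum p^{|F_i|}\le K^w(m^Kp)^x(wq)^{|\Phi|}.
\]

Next we count the sets $\Phi$ with $|\Phi\cap R\cap S_{i-1}|=j$. The set $\Phi\setminus S_{i-1}=\chi^{-1}(i)$ is known. So $\Phi\cap R$ can be chosen in at most $|R|^j/j!\le(\eps_0/(wq))^je^w$ ways. Since $\chi$ also determines $S_t$, the definition of control then leaves at most $m^{16k^2x}e^{2w}$ choices for $\Phi$. As $|\Phi|=j+g_i$, the left side of \eqref{eq:stage} is at most
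\[
\sum_{x,j,g}K^w(m^Kp)^x\,\eps_0^{\,j}\,(m^{1/2}wq)^g,
\]
where $0\le x,j,g\le2rw$ and $j+g\ge w/D$. For small $\gamma$ we have $m^Kp\le1$, and also $m^{1/2}wq\le\eps_0$. So the sum is at most $(2rw+1)^3K^w\eps_0^{w/D}$, which is below $1/2$ for small $\eps_0$. \qed

\subsection{Proof of Claim \ref{cl:control}}

Here $r=k+1$ or $r=k=2$. We may assume that $t\ge1$. Let $S^+$ be the set of vertices within $k$ positions of $S_t$ on $H_0$, so $|S^+|=O(n/L)$. Each maximal interval of $S^+$ begins and ends with $k$ vertices outside $S_t$. Call these $k$-sets \emph{terminals}. They are pairwise disjoint.

Let $\Gamma$ be the bipartite graph whose \emph{nodes} are the cliques of size $k+1$ in $U_t[S^+]$ and their $k$-subsets. A clique $Q\cup\{v\}$ is joined to $Q$ by a \emph{link} with \emph{label} $v$. We identify each component of $\Gamma$ with the $r$-graph $F$ formed by its cliques. In both of our cases, different components are edge-disjoint. Let $\beta(F)$ be the cycle rank of the component in $\Gamma$, that is, links minus nodes plus one.

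Call an $r$-graph $F$ \emph{dense} if $e(F)\ge D(v(F)-1/2)$. A component is \emph{tame} if it is not dense and $v(F)\le m$. Otherwise it is \emph{wild}. We show that wild components have small total cycle rank and that tame components cannot release vertices. We then construct the controlling set by linear algebra.

\medskip\noindent\textbf{Step 1.} \emph{With the required probability, each tame component has $\beta(F)\le K$, and the wild components have $\sum\beta(F)=O(n/L^2)$.}

Explore a component by a fixed rule. Start from one $k$-set, together with its edge if $r=2$, and process the discovered $k$-sets in a queue. While the current $k$-set $Q$ lies in a clique $Q\cup\{v\}$ with an undiscovered edge, perform a \emph{step}: discover this clique, its edges and its $k$-subsets. The step is \emph{irregular} if $v$ is among the first $m$ vertices discovered so far, or is within distance $3$ of $Q$ in the discovered $r$-graph. Otherwise it is \emph{regular}, and it discovers exactly $D$ edges. In an irregular step there are at most $m^7$ possibilities for $v$.

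Call an edge irregular if it is discovered in an irregular step, and let $y(F)$ count these edges. If $v(F)\le m$, then the regular steps are exactly those which find a new vertex, and so
\begin{equation}\label{eq:excess}
e(F)=D(v(F)-\alpha)+y(F).
\end{equation}

Fix $R$. Let $a(F)$ count the edges of $F$ not inside $R$, and put
\[
\mathrm{wt}(F)=n^{0.9-\alpha}(\log n)^{-3a(F)}(m^8p)^{-y(F)}.
\]
We sum $p^{e(F)}\mathrm{wt}(F)$ over all possible components. The initial $k$-set contributes at most $n^kp^{\binom kr}=n^{\alpha+o(1)}$. There are at most $2^{(k+1)j+2}$ ways to distribute $j$ steps along the queue. According to whether a step is regular with $v\in R$, regular with $v\notin R$, or irregular, it contributes in total at most
\[
|R|q+nq/\log^3n+m^7/m^8\le2\eps_0.
\]
For small $\eps_0$ we obtain $\sum_Fp^{e(F)}\mathrm{wt}(F)\le n^{0.9+o(1)}$.

So the expected sum of $\prod_F\mathrm{wt}(F)$ over all edge-disjoint families of such $F$ in $G$ is at most $\exp(n^{0.9+o(1)})$. There are $e^{o(n/L)}$ possible sets $R$. By Markov's inequality, with probability at least $1-e^{-n/(2L)}$ all these products are at most $e^{n/L}$, for all $R$.

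Apply this to the wild components and take logarithms to base $n$. The hypotheses of the claim give $\sum a(F)=O(n/L)$, and hence
\[
\sum_{F\text{ wild}}\Big(\Big(\frac1D-9\gamma\Big)y(F)-(\alpha-0.9)\Big)\le\frac3L\sum_Fa(F)+\frac n{L^2}=O(n/L^2).
\]
If $F$ is wild and $v(F)\le m$, then $y(F)\ge D(\alpha-1/2)$ by \eqref{eq:excess}, so for small $\gamma$ its summand is at least $y(F)/(10k)$. There are at most $3rn\log n/m$ other wild components, and their summands are at least $y(F)/(10k)-k$. Therefore
\begin{equation}\label{eq:wild}
\sum_{F\text{ wild}}y(F)=O(n/L^2).
\end{equation}
A tame component has $y(F)<D\alpha$ by \eqref{eq:excess}.

It remains to pass from $y$ to $\beta$. For hypergraphs, a regular step attaches a tree to the explored part of $\Gamma$, so $\beta(F)\le ky(F)$ and we are done.

Let $r=k=2$. If there are $j$ regular steps and $j+\tau$ triangles in $F$, then $e(F)=1+2j+y(F)$ and $\beta(F)=2(j+\tau)-e(F)+1\le2\tau$. Call the $\tau$ triangles which do not come from regular steps \emph{extra}. A cycle of length at most $4$ in $F$ which is completed by a regular step contains both edges of that step. So every extra triangle has an irregular edge.

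Moreover, an edge $uv$ is the only irregular edge of at most two extra triangles. Suppose there were three, with third vertices $z_1,z_2,z_3$, and let $uz_1$ be a last discovered one of their six other edges. The other edge of its step lies on both cycles $uz_1vz_2$ and $uz_1vz_3$, so it is $vz_1$. Then $uvz_1$ is not extra, a contradiction. Thus $\tau\le2y(F)+y(F)^2$, which deals with tame components.

For wild components we must still count triangles with at least two irregular edges. Let $N_u$ be the set of vertices joined to $u$ by an irregular edge of a wild component. Then $|N_u|\le m^2$, and there are at most $\sum_ue(G[N_u])$ such triangles. Call a set of $j\le m^2$ vertices \emph{heavy} if it spans more than $3j$ edges of $G$. The expected number of heavy sets is at most $\sum_{j\ge1}(nm^{12}p^3)^j\le1$. So the probability that there are $M=\lceil n/m^9\rceil$ disjoint heavy sets is at most $1/M!\le e^{-2M}$.

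If there are not, then some set of at most $n/m^7$ vertices meets every heavy set. In that case $N_u$ is heavy for at most $n/m^5$ vertices $u$, and
\[
\sum_ue(G[N_u])\le3\sum_u|N_u|+n/m=O(n/L^2)
\]
by \eqref{eq:wild}. This completes Step 1. The rest of the proof is deterministic.

\medskip\noindent\textbf{Step 2.} \emph{Let $\cP$ and $\cP'$ each be a family of vertex-disjoint paths in a tame component $F$, where every path goes between two different terminals. If the same terminals occur as ends in both families, then the families cover the same vertices.}

Suppose not. It is enough to find a dense nonempty union of some of the paths. Indeed, we can then add the other cliques of $F$ one at a time, each sharing $k$ vertices with an earlier one. Every new vertex brings $D$ new edges, so $F$ is dense, a contradiction.

First suppose that $P\in\cP$ and $P'\in\cP'$ have the same two terminals and that, say, $P'$ has $j\ge1$ vertices outside $P$. These vertices have $Dj$ back edges in $P'$. The last of them also lies in a back edge of each of its $k$ successors. So $e(P\cup P')\ge D(v(P\cup P')-\alpha)+k$. In both of our cases $k\ge D(\alpha-1/2)$, so $P\cup P'$ is dense. (This inequality fails for graphs with $k\ge3$.)

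Otherwise, paths with the same two terminals have the same vertex set, and we discard all such pairs. The remaining families are nonempty and have the same number of paths. The two terminals of each $P'\in\cP'$ now lie in different members of $\cP$. Let $P\in\cP$ contain its last terminal, and consider the first $k$ vertices of $P'$ which lie in $P$. Each has $D$ back edges in $P'$, and for the $i$th of them at most $\binom{i-1}{r-1}$ of these are edges of $\cP$. This gives $Dk-\binom kr=D\alpha$ edges of $P'$ outside $\cP$. Every vertex of $P'$ not covered by $\cP$ gives $D$ more. Each $P\in\cP$ has $D(v(P)-\alpha)$ edges, so the union of both families has at least $D$ edges per vertex and is dense.

\medskip\noindent\textbf{Step 3.} \emph{Construction of the controlling set.}

Let $H$ be a candidate for $U_{i-1}$ with $\Phi(H)\subseteq S_t$, and let $x=x(H)$. A vertex outside $S_t$ has the same neighbours in $H$ as in $H_0$. Two vertices are consecutive on a Hamilton cycle exactly when their closed neighbourhoods share $2k$ vertices. So an interval of $H_0$ avoiding $S_t$ is also an interval of $H$, possibly reversed. It follows that $H$, like $H_0$, splits $S^+$ into paths whose ends are exactly the terminals.

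By alternating between sets of $k$ consecutive vertices and windows, these paths trace node-disjoint paths of links in the complete $r$-graph. A vertex of $S^+$ labels one of these links if it lies in a terminal, and two otherwise. Let $J_0\subseteq E(\Gamma)$ be the set of links traced by $H_0$. Let $J\subseteq E(\Gamma)$ be the set of links traced by $H$ at windows with no fresh edge. For $I\subseteq E(\Gamma)$ define $\psi(I)\in\mathbb R^V$ by
\[
\psi(I)_v=\#\{\text{links of $I\cap J_0$ labelled $v$}\}-\#\{\text{links of $I\setminus J_0$ labelled $v$}\}.
\]
Take $I=J\mathbin{\triangle}J_0$. Then $\psi(I)_v$ is the number of links labelled $v$ in $J_0$ minus that number in $J$.

If the $2k+1$ vertices centred at $v$ are all old, then $\psi(I)_v=0$ and $v\notin\Phi(H)$. If they are all free, then $\psi(I)_v=2$ and $v\in\Phi(H)$. By \eqref{eq:mixed}, the error vector $\psi(I)-2\cdot\mathbf 1_{\Phi(H)}$ has at most $5kx$ nonzero entries, each an integer between $-4$ and $2$.

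Let $O$ be the set of nodes of odd degree in $I$. Such a node consists of $k$ consecutive vertices of $H$, and exactly one of the two windows containing it has a fresh edge. Its first vertex is therefore mixed, so $|O|\le5kx$. There are at most $nm^{2k}$ nodes of size $k$. By \eqref{eq:binom}, the error vector and $O$ together can be chosen in at most
\begin{equation}\label{eq:advice}
(7m^{2k+2})^{5kx}e^{2w}
\end{equation}
ways. Fix them, and consider the contribution of each component to $\psi(I)$.

In a tame component disjoint from $O$, the odd nodes of both $J$ and $J_0$ are exactly the terminals in that component. So both consist there of whole paths between terminals, and by Step 2 the contribution is zero. In a tame component meeting $O$, there are at most $2^{\beta(F)}\le K$ possibilities for $I$.

In the wild components, delete leaves of $\Gamma$ repeatedly. The set $O$ determines $I$ on the deleted links. It also determines the odd nodes of the rest of $I$, and there are at most $|O|$ of these. The remaining links split into at most $3\sum\beta(F)=O(n/L^2)$ \emph{threads}, that is, paths or cycles whose inner nodes have degree two. On each thread $I$ is determined up to complementation. On a thread with no odd inner node, $I$ is empty or the whole thread.

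Let $\mathcal V\subseteq\mathbb R^V$ be spanned by the vectors $\psi(T)$ for the threads $T$. This space depends only on the ladder. We have shown that $\psi(I)$ lies in one of at most $K^x$ cosets of $\mathcal V$ determined by $O$.

Choose a set $R^*$ of $\dim\mathcal V=O(n/L^2)$ coordinates on which the projection of $\mathcal V$ is injective. The set $\Phi(H)\cap R^*$ and the error vector determine $\psi(I)$ on $R^*$. Together with the coset, this determines $\psi(I)$, and hence $\Phi(H)$. The product of $K^x$ and \eqref{eq:advice} is at most $m^{16k^2x}e^{2w}$, so $R^*$ controls the ladder. \qed

\subsection{Proof of Corollary \ref{cor:stable}}

We follow the Markov chain argument of Huang and Sellke \cite{HS}.

(i) Let $\eta=n^{-1+\eps}$ and $M=\lceil1/\eta\rceil$. Let $G_0,\dots,G_M$ be the stationary chain which resamples each $r$-set with probability $\eta$ at each step. Call a step \emph{stable} if it satisfies the event in (i), and let $\zeta$ be the probability of this event.

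For a nonnegative symmetric matrix $B$ and a nonnegative unit vector $u$, we have $u^\top B^Mu\ge(u^\top Bu)^M$ by \cite{MS}. Let $\pi$ be the law of $G$ and $P$ the transition matrix. Take $u=\sqrt\pi$, and let $B(G,G')$ be $\sqrt{\pi(G)/\pi(G')}\,P(G,G')$ on stable pairs and $0$ elsewhere. This matrix is symmetric because the chain is reversible. So all $M$ steps are stable with probability at least $\zeta^M$.

The union of the $G_j$ is a binomial random $r$-graph with edge probability at most $3p$. Apply Theorem \ref{thm:frozen}(i) to it, with $\gamma\le\eps/10$. If its conclusion holds and all steps are stable, then $\cA(G_0)$ and $\cA(G_M)$ lie in one cluster, and so they share $(1-o(1))Dn$ edges. But given $G_0$, the edges of $\cA(G_0)$ lie in $G_M$ independently, each with probability at most $(1-\eta)^M+p\le1/2$. By Chernoff's inequality,
\[
\zeta^M\le\exp(-n^{1-9\gamma})+e^{-\Omega(n)},
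\]
which gives $\zeta=o(1)$.

(ii) Let $\sigma$ be the probability that $f$ succeeds in the stated sense, and put $\cA(G)=\{e:f_e(G)\ge1\}$. Resampling multiplies the degree $j$ part of the orthogonal expansion of a function by $(1-\eta)^j$. Applied to the indicator of success, this shows that $f$ succeeds on both $G$ and $G'$ with probability at least $\sigma^2$. Applied to $f$, it gives
\[
\E\|f(G)-f(G')\|_2^2\le2\eta\,n^{1-3\eps}\,\E\|f(G)\|_2^2=O(n^{1-2\eps}).
\]
When $f$ succeeds on both, $|\cA(G)\setminus\cA(G')|\le4\|f(G)-f(G')\|_2^2$. By Markov's inequality and (i), $\sigma^2\le\zeta+o(1)=o(1)$. \qed

\section{Concluding remarks}\label{sec:remarks}

It remains open whether a polynomial-time algorithm can find these structures at a constant multiple of the existence threshold, or at any $p=o(p^*)$. Theorem \ref{thm:frozen} shows that such an algorithm would have to output solutions in frozen clusters. In particular, it could not leave the kind of spare reservoir used in the proof of part (ii). This is evidence of hardness, but it is not a lower bound for all efficient algorithms. Gaussian elimination solves random linear systems with frozen clusters, and Li and Schramm \cite{LS} show that related geometric obstructions occur in other easy problems.

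We have not optimized the constants or the degree of the polynomial running time. It would be interesting to know whether the transition in Theorem \ref{thm:frozen} is sharp, and whether the $O(n^r)$ running time of \cite{AKPP} can be achieved throughout the range of Theorem \ref{thm:hyper}.

\begin{thebibliography}{99}
\small
\bibitem{ABKP} P. Allen, J. B\"ottcher, Y. Kohayakawa and Y. Person. Tight Hamilton cycles in random hypergraphs. \emph{Random Structures Algorithms} 46, 2015.
\bibitem{AKPP} P. Allen, C. Koch, O. Parczyk and Y. Person. Finding tight Hamilton cycles in random hypergraphs faster. \emph{Combin. Probab. Comput.} 30, 2021.
\bibitem{AYZ} N. Alon, R. Yuster and U. Zwick. Color-coding. \emph{J. ACM} 42, 1995.
\bibitem{BKS} I. Ben-Eliezer, M. Krivelevich and B. Sudakov. The size Ramsey number of a directed path. \emph{J. Combin. Theory Ser. B} 102, 2012.
\bibitem{DF} A. Dudek and A. Frieze. Tight Hamilton cycles in random uniform hypergraphs. \emph{Random Structures Algorithms} 42, 2013.
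\bibitem{FSST} M. Fischer, N. \v Skori\'c, A. Steger and M. Truji\'c. Triangle resilience of the square of a Hamilton cycle in random graphs. \emph{J. Combin. Theory Ser. B} 152, 2022.
\bibitem{HS} B. Huang and M. Sellke. Strong low degree hardness for stable local optima in spin glasses. arXiv:2501.06427.
\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.
\bibitem{KNP} J. Kahn, B. Narayanan and J. Park. The threshold for the square of a Hamilton cycle. \emph{Proc. Amer. Math. Soc.} 149, 2021.
\bibitem{KO} D. K\"uhn and D. Osthus. On P\'osa's conjecture for random graphs. \emph{SIAM J. Discrete Math.} 26, 2012.
\bibitem{LS} S. Li and T. Schramm. Some easy optimization problems have the overlap-gap property. arXiv preprint, 2024.
\bibitem{MPPS} T. Makai, M. Pasch, K. Petrova and L. Schiller. Sharp thresholds for higher powers of Hamilton cycles in random graphs. arXiv:2502.14515.
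\bibitem{MR} M. Molloy and R. Restrepo. Frozen variables in random boolean constraint satisfaction problems. arXiv:1209.4829.
\bibitem{Mon} R. Montgomery. Embedding bounded degree spanning trees in random graphs. arXiv preprint, 2014.
\bibitem{MS} H. P. Mulholland and C. A. B. Smith. An inequality arising in genetical theory. \emph{Amer. Math. Monthly} 66, 1959.
\bibitem{NaS} B. Narayanan and M. Schacht. Sharp thresholds for nonlinear Hamiltonian cycles in hypergraphs. \emph{Random Structures Algorithms} 57, 2020.
\bibitem{NS} R. Nenadov and N. \v Skori\'c. Powers of Hamilton cycles in random graphs and tight Hamilton cycles in random hypergraphs. \emph{Random Structures Algorithms} 54, 2019.
\bibitem{Rio} O. Riordan. Spanning subgraphs of random graphs. \emph{Combin. Probab. Comput.} 9, 2000.
\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi. A Dirac-type theorem for 3-uniform hypergraphs. \emph{Combin. Probab. Comput.} 15, 2006.
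\bibitem{Wein} A. S. Wein. Optimal low-degree hardness of maximum independent set. \emph{Math. Stat. Learn.} 4, 2021.
\bibitem{Zhu} M. Zhukovskii. Sharp thresholds for spanning regular subgraphs. arXiv:2502.14794.
\end{thebibliography}

\end{document}
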